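\documentclass[10pt,twoside]{amsart}

\usepackage{amsfonts,amsmath,amssymb}
\usepackage{mathptmx}

\newtheorem{thm}{{\sc Theorem}}[section]
\newtheorem{prop}[thm]{{\sc Proposition}}
\newtheorem{lem}[thm]{{\sc Lemma}}
\newtheorem{cor}[thm]{{\sc Corollary}}
\newtheorem{claim}[thm]{{\sc Claim}}
\theoremstyle{definition}
\newtheorem{remark}[thm]{{\sc Remark}}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\IH}{\mathrm{IH}}

\title{On the fibres of Lagrangian fibrations over weighted projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a projective symplectic variety, with arbitrary singularities, which has a Lagrangian fibration of Lefschetz type over a weighted projective space. We prove that the fibres are Jacobians or Prym varieties of hyperplane sections of a surface, up to isogeny and a fixed factor, if eleven coordinates of the top weight can be varied. Six are enough under a condition on the vanishing lattice. If the base is $\PP^n$ with $n\ge 6$ and the vanishing lattice is unimodular, the surface is a $K3$ surface. The bound six is optimal.
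\end{abstract}

\maketitle

\section{Introduction}

By a \emph{symplectic variety} we mean a normal complex projective variety $X$ with a symplectic form $\sigma$ on its regular locus which extends holomorphically to a resolution. A \emph{Lagrangian fibration} is a surjective equidimensional morphism $f:X\to B$ whose general fibre is a connected Lagrangian submanifold of the regular locus. Such a fibre is an abelian variety. We write $\dim X=2n$. The basic example is the relative Jacobian of a linear system on a $K3$ surface. If the surface has an antisymplectic involution, relative Prym varieties give further examples, which are usually singular.

Kodaira showed that $K3$ surfaces form a single deformation class by deforming elliptic fibrations. In higher dimension, Matsushita \cite{matsushita} proved that a Lagrangian fibration of an irreducible symplectic manifold persists over a hypersurface of the Kuranishi space. We now know that a fibration exists on some deformation when $b_2\ge5$ \cite{EM,OA1}, and that its base is $\PP^n$ \cite{OA2}. The next step of Kodaira's method is to determine the fibrations. For singular $X$ the base may be a weighted projective space, as in \cite{LLX}. In this note we determine the fibres of a large class of fibrations over such bases.

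Let $B=\PP(w_0,\dots,w_n)$ be well formed, with $w_0\le\dots\le w_n=w$. Choose $b\le n$ such that the last $b$ weights equal $w$, and call the coordinates $x_0,\dots,x_{n-b},y_1,\dots,y_b$. Giving general values to the $x_i$, we obtain a map $\CC^b\to B$. We call the projective closure $P=\PP^b$ of this $\CC^b$ a \emph{slice}. If $B=\PP^n$, we take $b=n$, so that $P=B$.

Let $D\subset P$ be a hypersurface such that $f$ induces a smooth family of abelian varieties $X_z$ over $U=P\setminus D$. Let $V$ be the polarized local system $H_1(X_z,\QQ)$. We say that $f$ is of \emph{Lefschetz type} on $P$ if:
\begin{enumerate}
\item the monodromy group of $V$ is Zariski dense in $\mathrm{Sp}_{2n}$;
\item $D$ has a component $D_0$ whose dual variety has dimension at least two, and around which the monodromy is a nontrivial transvection.
\end{enumerate}
We multiply the polarization $\langle\ ,\ \rangle$ by a rational number so that this transvection is $v\mapsto v+\langle v,\delta\rangle\delta$. The monodromy orbit of $\delta$ generates a lattice $\Lambda_0$ of rank $2n$, the \emph{vanishing lattice}. The form is integral on $\Lambda_0$, because the product of the transvections in $\delta$ and $\delta'$ has trace $2n-\langle\delta,\delta'\rangle^2$. We consider the condition
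\begin{equation}\tag{U}\label{U}
\Lambda_0\ \text{contains a unimodular sublattice of rank }8.
\end{equation}
It holds, for instance, if $\Lambda_0$ has type $(1,1,1,1,d_5,\dots,d_n)$. For $z\in P$, let $z^\perp$ be the corresponding hyperplane of the dual space $P^\vee$.

\begin{thm}\label{main}
Let $f:X\to B$ be a Lagrangian fibration over a weighted projective space which is of Lefschetz type on a slice $P=\PP^b$. Assume that $b\ge11$, or that $b\ge6$ and \eqref{U} holds. Then there exist a smooth projective surface $S$, a nonzero holomorphic $2$-form $\sigma_S$ on $S$, a morphism $\gamma:S\to P^\vee$ with two dimensional image and an abelian variety $A_0$ for which one of the following holds. Here $z\in P$ is very general and $C_z=\gamma^{-1}(z^\perp)$.
\begin{enumerate}
\item The Jacobian of $C_z$ is isogenous to $X_z\times A_0$.
\item $S$ has an involution $\iota$ with $\gamma\circ\iota=\gamma$ and $\iota^*\sigma_S=-\sigma_S$, and the Prym variety of $(C_z,\iota)$ is isogenous to $X_z\times A_0$.
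\end{enumerate}
If $\Lambda_0$ is unimodular, then $A_0=0$.
\end{thm}

\begin{cor}\label{K3}
In Theorem \ref{main}, assume that $B=\PP^n$ and $A_0=0$. Then $S$ can be taken to be a $K3$ surface. In particular, for $n\ge6$, a Lagrangian fibration of Lefschetz type over $\PP^n$ with unimodular vanishing lattice is, up to isogeny of the fibres, a relative Jacobian or a relative Prym variety of a linear system on a $K3$ surface.
\end{cor}

\begin{remark}
The number six cannot be lowered. Consider the fibration over $\PP^5$ by intermediate Jacobians of hyperplane sections of a general cubic fourfold \cite{LSV}. It is of Lefschetz type and its vanishing lattice is unimodular. The dual of its discriminant is the cubic fourfold. For a family of curves $\gamma^{-1}(z^\perp)$, the dual of each component of the discriminant lies in the surface $\gamma(S)$. Thus the conclusion of Theorem \ref{main} fails.
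\end{remark}

\begin{remark}
The closest earlier work is that of Fu, Wang and Zheng \cite{FWZ}, who treat smooth $X$ of Picard number two over $\PP^n$. They attach to $f$ a root system and evaluation maps to the fibres. They show that some evaluation map has a curve as its image unless the components of the root system have type $E_r$ with $n-1\le r\le 8$, and for $n\ge10$ they use this curve to construct a surface. We follow their strategy. Propositions \ref{monodromy}, \ref{evaluation} and \ref{cup}, Lemma \ref{curve} and Step 1 below adapt their arguments. Two points are new. The first is Lemma \ref{oneform}, which allows a singular total space and a weighted base. The second is Step 3, which excludes the exceptional root systems in the optimal range by an integrality argument. The numbers $k_m$ used there are Chern--Mather degrees in the sense of Kr\"amer \cite{kramer}. Sawon \cite{sawon} recovers a $K3$ surface when the family of curves is given in advance. For the classification of smooth $X$ with $b_2\ge5$, see also the report \cite{report}.
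\end{remark}

\begin{remark}
Our result is not a classification of deformation types, since it describes the fibres only up to isogeny. We also do not prove that $S$ has Kodaira dimension zero when $A_0\ne0$ or $B\neq\PP^n$.
\end{remark}

\section{Proof of Theorem}

The proof rests on four Propositions. Throughout, we assume the hypotheses of Theorem \ref{main} and put $N=b-1$, so that $5\le N<n$. We use the decomposition theorem and the Hodge theory of intersection cohomology \cite{saito,zucker} freely.

Let $G^\circ$ be the variety of lines $\ell\subset P$ which meet $D$ transversally at smooth points. Write $j:\ell^\circ=\ell\cap U\hookrightarrow\ell$. The spaces $H_\ell=H^1(\ell,j_*V)$ form a polarized variation $H$ of weight $0$ over $G^\circ$. Let $W$ be the orthogonal complement of its constant part. We use the same letter for a fibre of $W$, and we denote its dimension by $r$ and its monodromy group by $\Gamma$.

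Fix a very general point $z\in U$. The Mumford--Tate group of $V_z$ is $\mathrm{GSp}_{2n}$ by \cite[Proposition 7.5]{deligne}. In particular $X_z$ is simple. Let $\Sigma=\PP(T_zP)\cong\PP^N$ be the space of lines through $z$, and let $\Sigma^\circ=\Sigma\cap G^\circ$.

\begin{prop}\label{monodromy}
\begin{enumerate}
\item $W$ has type $(0,0)$ and $\Gamma$ is finite.
\item With a suitable sign, the cup product is a positive definite form $(\ ,\ )$ on $W$. The monodromy around a general tangent line of $D_0$ is the reflection $s_\alpha$ in a vector $\alpha\in W$ with $(\alpha,\alpha)=2$. This vector comes from $H^1(\ell^\circ,\Lambda_0)$.
\item $\Gamma$ is also the monodromy group over $\Sigma^\circ$, and it acts irreducibly on $W$.
\end{enumerate}
\end{prop}

\begin{proof}
We identify $V$ with $R^1f_*\QQ(1)$. Since $\sigma$ vanishes on the fibres, it defines a class in $H^1(U,V_\CC)$. We start with a Lemma.

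\begin{lem}\label{oneform}
For a general line $\ell$, every class of type $(1,-1)$ in $H_\ell\otimes\CC$ is a multiple of the restriction of the class of $\sigma$.
\end{lem}

\begin{proof}
By the Leray spectral sequence, the class is represented by a holomorphic $2$-form $\eta$ which vanishes on the fibres, on a smooth projective model of the family over $\ell$. Write $\ell$ as $y=y^0+ty^1$. The form $\sigma$ identifies $T_zB$ with $H^0(X_z,\Omega^1)$. Hence $\eta=dt\wedge\sigma(v,\cdot)$ for a rational section $v$ of $T_B$ along $\ell$.

Let $B'\to B$ be an orbifold chart and $g$ a holomorphic function on $B'$. Let $\ell'\to B'$ be a local lift of $\ell\to B$ after a finite base change. We show that $dg(v)\,dt$ is holomorphic on $\ell'$. Let $X'$ be the normalization of $X\times_BB'$. It is \'etale over $X$ in codimension one, because $f$ is equidimensional and $B$ is well formed. By normality, the Hamiltonian vector field of $g$ is regular on $X'$. It is vertical, so it induces a vector field on the main component of $X'\times_{B'}\ell'$, and on its functorial resolution. The contraction of $\eta$ with this field is holomorphic, and it is the pull back of $\pm dg(v)\,dt$. This proves the assertion.

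First use the chart $\CC^n$ on which $x_0$ has its chosen value. We find that $v=(v',v'')$ is polynomial in $t$, where $v'$ and $v''$ are the $x$- and $y$-components and $v'_0=0$. Next let $l$ be a linear form in $y$ with $l(y^1)\ne0$, and use the chart $l=1$ at $t=\infty$. We obtain $dg(v)=o(1/t)$ for
\[
g=x_i\,l^{-w_i/w}\quad\text{and}\quad g=y_i/l.
\]
The function $x_0l^{-w_0/w}$ gives $\deg l(v'')<w_0/w\le1$ for all such $l$. Thus $v''$ is constant. The functions $y_i/l$ show that $v''$ is proportional to $y^1$. The remaining functions give $\deg v'_i<w_i/w-1\le0$, that is, $v'=0$. Therefore $v$ is a constant multiple of $\partial/\partial t$, and $\eta$ is a multiple of the restriction of $\sigma$.
\end{proof}

By Lemma \ref{oneform}, $W$ has type $(0,0)$. Its monodromy preserves a lattice and a definite form, which proves (1).

When $\ell$ goes around a general tangent line of $D_0$, two points of $\ell\cap D_0$ are exchanged by a half twist along an arc. Let $\alpha$ be the class of the locally finite cycle $\delta\otimes(\text{arc})$. Over a disc around the arc, $V$ is the orthogonal sum of a constant system and the system of an elliptic fibration with two nodal fibres having the same vanishing cycle. The Picard--Lefschetz formula for the collision of these two fibres shows that $\alpha\in H_\ell$ has square $\pm2$ and that the monodromy is the reflection in $\alpha$. The constant part is fixed by this reflection, so $\alpha\in W$. This proves (2).

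The universal line over $G^\circ$ is a $\PP^1$-bundle. Its projection to $P$ is smooth with connected fibres, and misses only a set of codimension at least two. Hence $\pi_1(\Sigma^\circ)\to\pi_1(G^\circ)$ is surjective by \cite[Lemma 1.5]{nori}. By Zariski's theorem, $\Gamma$ is also the monodromy group over the pencil of lines through $z$ in a general plane $\Pi\ni z$. Consider the Radon transform of the intersection complex of $V|_\Pi$, a complex on $\Pi^\vee$. It is a sum of shifted simple perverse sheaves, and exactly one of them is nonconstant by \cite[Th\'eor\`emes 5.3 and 5.5]{brylinski}. Its general stalk is $H_\ell$, placed in a single degree, and $W\neq0$. Thus
\begin{equation}\label{radon}
\text{the Radon transform of $V|_\Pi$ is the intersection complex of $H|_{\Pi^\vee}$},
\end{equation}
and $W$ is irreducible.
\end{proof}

The product of the reflections in two conjugates of $\alpha$ has finite order, so their rational inner product is an integer. Hence $\Phi=\Gamma\alpha$ is a simply laced root system which spans $W$.

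Put $\Lambda=\Lambda_0^\vee\subset V$. The abelian scheme $\mathcal A=V_{\mathbb R}/\Lambda$ over $U$ has fibres isogenous to those of $f$. Let $A$ be its fibre over $z$. The Lie algebra of $\mathcal A$ is the pull back of $T^*B$, and the periods are closed $1$-forms. So the canonical $2$-form of $T^*B$ induces a $2$-form $\sigma_0$ on $\mathcal A$. A vector $v\in T_zB$ defines an invariant $1$-form $\omega_v$ on $A$.

Let $\tilde G\to G^\circ$ be the Galois cover with group $\Gamma$. Let $\tilde F\subset\tilde G\times U$ be the variety of pairs whose point lies on the line. The fibre of $\tilde F\to U$ over $z$ is a connected $\Gamma$-cover of $\Sigma^\circ$. We denote by $\pi:\tilde\Sigma\to\Sigma$ the normalization of $\Sigma$ in this cover, and by $Z\to\tilde\Sigma$ an equivariant projective resolution.

\begin{prop}\label{evaluation}
There exist a $\Gamma$-stable lattice $W_\ZZ\subset W$ and, for $\lambda\in W_\ZZ$, a morphism $e_\lambda:\tilde\Sigma\to A$ and a holomorphic $2$-form $\psi_\lambda$ on a smooth compactification of $\tilde G$. They are additive and $\Gamma$-equivariant in $\lambda$, and have the following properties.
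\begin{enumerate}
\item Let $u,u'$ be tangent vectors of $\tilde F$ at a point over $z$, with images $0$ and $v$ in $T_zP$. Then $\psi_\lambda(u,u')=\pm\omega_v(de_\lambda(u))$.
\item The form $e_\lambda^*\omega_v$ vanishes at every point of $Z$ over $[v]\in\Sigma$.
\item If \eqref{U} holds, then $\Phi\subset W_\ZZ$.
\end{enumerate}
\end{prop}

\begin{proof}
The torsion of $H^1(\ell^\circ,\Lambda)$ is $H^0(\ell^\circ,V/\Lambda)$. Let $m$ be its order, and let $W_\ZZ$ be $m$ times the inverse image of $W$ in $H^1(\ell^\circ,\Lambda)$. This group embeds in $W$.

Assume \eqref{U}. The ideal $\langle\delta',\Lambda_0\rangle$ is the same for all conjugates $\delta'$ of $\delta$, so it is $\ZZ$. Thus each $\delta'$ is primitive in $\Lambda$. If $v$ is invariant modulo $\Lambda$, then $\langle v,\delta'\rangle\delta'\in\Lambda$ for all $\delta'$, and so $v\in\Lambda$. Hence $m=1$, and (3) follows from Proposition \ref{monodromy} (2).

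Over $\tilde F$, the exact sequences
\begin{equation}\label{extension}
0\to\Lambda_{z'}\to H^1(\ell^\circ,z';\Lambda)\to H^1(\ell^\circ,\Lambda)\to0,\qquad z'\in\ell^\circ,
\end{equation}
form an extension of admissible variations of mixed Hodge structure. Pulling it back by the Hodge class $\lambda$, we obtain an admissible normal function $\nu_\lambda:\tilde F\to\mathcal A$. Such a function is algebraic. Indeed, by the Lefschetz $(1,1)$ theorem a multiple of its cohomology class is the class of an algebraic section, and the class determines the function because $V$ has no constant part on $\tilde F$. Put $\psi_\lambda=\nu_\lambda^*\sigma_0$, and let $e_\lambda$ be the restriction of $\nu_\lambda$ to the fibre over $z$. Then (1) follows from the definition of $\sigma_0$.

On a generically finite cover of $\tilde F$, choose a rational map $q$ to $X$ over $B$. A multiple $m'\nu_\lambda$ acts on the smooth fibres of $f$ by translation, and
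\[
(q+m'\nu_\lambda)^*\sigma-q^*\sigma=m'\psi_\lambda .
\]
The left hand side is holomorphic on a smooth projective model of the cover. Taking the trace, we see that $\psi_\lambda$ is holomorphic on a smooth projective model of $\tilde F$. As $\tilde F$ is open in a $\PP^1$-bundle over $\tilde G$, the form $\psi_\lambda$ comes from a smooth compactification of $\tilde G$.

The map $e_\lambda$ extends to $Z$ since $A$ is an abelian variety. Taking $u'$ tangent to the line in (1), we obtain (2) over $\Sigma^\circ$, and then on $Z$ by continuity. Thus $e_\lambda^*\omega_v$ vanishes on every curve in $Z$ which lies over $[v]$. Since $A$ is simple, $e_\lambda$ contracts such a curve. Hence it descends to $\tilde\Sigma$.
\end{proof}

We extend $de_\lambda$ and $\psi_\lambda$ linearly in $\lambda$. For $\lambda\in W$, let $d(\lambda)$ be the generic rank of $de_\lambda$. It is the dimension of the image of $e_{m\lambda}$ for divisible $m$.

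Let $R$ be the image of $H^*(\tilde\Sigma,\QQ)$ in $H^*(Z,\QQ)$, and let $h\in R^2$ be the pull back of the hyperplane class of $\Sigma$. Then $R^\Gamma=\QQ[h]/(h^{N+1})$. We calculate in the commutative algebra
\[
\bigoplus_i\ \textstyle\bigwedge^iV_z\otimes R^i,\qquad (a\otimes u)(a'\otimes u')=(a\wedge a')\otimes uu'.
\]
Let $\xi_\lambda\in V_z\otimes R^1$ be the map $e_\lambda^*$ on $H^1(A,\QQ)=V_z^\vee$, extended linearly to $\lambda\in W$. Then $\xi_\lambda^i/i!$ is the map $e_\lambda^*$ on $H^i(A,\QQ)$. For a polynomial $p(x)$ on $W$, we define $p(\xi)$ by substituting $\xi_\lambda$ for the linear function $(\lambda,x)$. Let $\theta=\pm\langle\ ,\ \rangle\in H^2(A,\QQ)$ be the positive class and $\tau\in\bigwedge^2V_z$ the dual class. Put $\zeta=\tau\otimes h$. We have $\zeta^m\ne0$ for $m\le N$.

\begin{prop}\label{cup}
\begin{enumerate}
\item If $p$ is a $\Gamma$-invariant form of degree $2m$, then $p(\xi)\in\QQ\zeta^m$.
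\item $(\xi,\xi)=2\zeta$.
\item The map $H^1(A,\QQ)\otimes W\to R^1$ is injective. In particular, $de_\lambda\neq0$ for every nonzero $\lambda\in W_\CC$.
\item If $F:W\to W$ is a $\Gamma$-equivariant homogeneous cubic map, then there is $c\in\QQ$ such that $(F(\xi),\mu)=c\,\zeta\,\xi_\mu$ for all $\mu\in W$.
\end{enumerate}
\end{prop}

\begin{proof}
The element $p(\xi)$ is a Hodge class in $\bigwedge^{2m}V_z\otimes\QQ h^m$. This gives (1).

For (2), it is enough to integrate over the pencil $\PP^1\subset\Sigma$ of lines in a general plane $\Pi\ni z$. Let $\Pi'$ be the blow up of $\Pi$ at $z$, with exceptional curve $E$. By \eqref{radon}, the projection $\Pi'\to\PP^1$ gives an isomorphism
\[
\IH^2(\Pi',V)\cong\IH^1(\PP^1,H)=\IH^1(\PP^1,W),
\]
which respects the duality pairings up to sign. For $a\in V_z$, it sends $[E]\otimes a$ to the value at $a$ of the class of the Gysin extension
\[
0\to H_\ell\to H^1(\ell\setminus z,j_*V)\to V_z\to0 .
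\]
This extension is dual to the part of \eqref{extension} over $H_\ell$, whose class is $\xi$. The product of $[E]\otimes a$ and $[E]\otimes a'$ is $-\langle a,a'\rangle$. Hence, for an orthonormal basis $u_i$ of $W_{\mathbb R}$, we have $\sum_i\xi_{u_i}^2/2=\pm\zeta$. The sign is positive because $e_\lambda^*\theta$ is nef.

Since $\mathrm{End}(A)=\ZZ$, the kernel in (3) has the form $H^1(A,\QQ)\otimes W'$. The subspace $W'$ is $\Gamma$-stable, and it is proper by (2). So it is zero.

The blow up of $P$ at $z$ is a $\PP^1$-bundle over $\Sigma$. The decomposition theorem and the blow up formula show that, for $i=1,2$,
\begin{equation}\label{summand}
\IH^{2i-1}(\Sigma,W)\ \text{is a Hodge substructure of}\ \IH^{2i}(P,V)\oplus V_z(-i).
\end{equation}
By \cite{weber}, $R^3$ embeds in $\IH^3(\tilde\Sigma,\QQ)$. So we may regard $F(\xi)$ as a morphism of Hodge structures
\[
H^3(A,\QQ)\to(R^3\otimes W)^\Gamma\subset\IH^3(\Sigma,W).
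\]
The source is the sum of $V_z(-2)$ and a simple Hodge structure of level three. Both vary with $z$. As $z$ is very general, neither occurs in the fixed Hodge structure $\IH^4(P,V)$. By \eqref{summand}, the space of such morphisms has dimension at most one. It contains $\zeta\xi$, which is nonzero because $\zeta\cdot(\xi,\xi)=2\zeta^2$. This proves (4).
\end{proof}

For $\lambda\in W$ and $0\le m\le N$, we define rational numbers $k_m(\lambda)$ by
\[
\sum_{\mu\in\Gamma\lambda}\frac{\xi_\mu^{2m}}{(2m)!}=k_m(\lambda)\,\frac{\zeta^m}{m!}.
\]

\begin{lem}\label{numbers}
The numbers $k_m=k_m(\lambda)$ have the following properties.
\begin{enumerate}
\item $k_0=|\Gamma\lambda|$ and $k_1=|\Gamma\lambda|\,(\lambda,\lambda)/r$.
\item $k_m\ge0$, and $k_m=0$ if and only if $d(\lambda)<m$.
\item $k_0k_2\le\frac65k_1^2$, \ $k_1k_3\le\frac54k_2^2$ \ and \ $k_2k_4\le\frac43k_3^2$.
\item If \eqref{U} holds and $\lambda\in W_\ZZ$, then $k_m\in\ZZ$ for $m\le4$.
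\end{enumerate}
\end{lem}

\begin{proof}
Assertion (1) follows from Proposition \ref{cup} (2) and the irreducibility of $W$. Here $W$ is absolutely irreducible, since $\Gamma$ contains a reflection. For the rest we may assume $\lambda\in W_\ZZ$. Put $\Sigma_\lambda=\tilde\Sigma/\Gamma_\lambda$, where $\Gamma_\lambda$ is the stabilizer. The map $e_\lambda$ descends to $\Sigma_\lambda$, and
\begin{equation}\label{degree}
\int_{\Sigma_\lambda}e_\lambda^*u\cdot h^{N-m}=k_m\,u(\tau^m/m!)\qquad\text{for } u\in H^{2m}(A,\QQ).
\end{equation}
For $u=\theta^m$, the right hand side is $k_m\,n!/(n-m)!$. Since $h$ is ample on $\Sigma_\lambda$, we obtain (2). These intersection numbers are log concave in $m$ by the Khovanskii--Teissier inequality \cite[Section 1.6]{lazarsfeld}. As $n\ge6$, we obtain (3).

Finally $H^1(A,\ZZ)=\Lambda_0$, and $\tau$ is the form $\pm\langle\ ,\ \rangle$ on it. Take for $u$ the exterior product of a basis of a unimodular sublattice of rank $2m$. Then $u(\tau^m/m!)=\pm1$, and (4) follows.
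\end{proof}

\begin{prop}\label{classical}
The root system $\Phi$ is irreducible of type $A_r$ with $r\ge2$ or $D_r$ with $r\ge5$. The weights of the standard representation form a $\Gamma$-orbit, and each of them satisfies $d(\lambda)=1$.
\end{prop}

\begin{proof}
We first describe what happens when $d(\lambda)=1$. Let $g:\Sigma_\lambda\to C$ be the Stein factorization of a multiple of $e_\lambda$. The forms $\omega_v$ pull back to $C$, injectively by Proposition \ref{cup} (3). Those with $v\in T_zP$ define a nonconstant morphism $p\mapsto\Pi_p$ from $C$ to the space of hyperplanes of $\Sigma$. For general $p$ we have $\Pi_p=\{[v];\ \omega_v(p)=0\}$. Put
\[
I=\{(p,[v])\in C\times\Sigma;\ [v]\in\Pi_p\}.
\]

\begin{lem}\label{curve}
If $d(\lambda)=1$, then $(g,\pi)$ maps $\Sigma_\lambda$ birationally onto $I$. An automorphism of $C$ which fixes all $1$-forms coming from $A$ is the identity.
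\end{lem}

\begin{proof}
The image lies in $I$ by Proposition \ref{evaluation} (2). It equals $I$, because $\pi$ is finite and $I$ is irreducible of dimension $N$. Over a small open set of $\Sigma$, the sheets of $\Sigma_\lambda$ correspond to the vectors $\mu\in\Gamma\lambda$. By Proposition \ref{cup} (3), the differentials $de_\mu$ are pairwise distinct. So no two sheets have the same map to $C$, which proves the birationality. An automorphism as in the statement acts on $I$ over $\Sigma$ and preserves these differentials. Thus it fixes every sheet.
\end{proof}

\begin{claim}\label{notcurve}
Every root $\alpha$ satisfies $d(\alpha)\ge2$.
\end{claim}

\begin{proof}
Let $\Delta\subset\Sigma$ be the divisor of lines tangent to $D_0$. Its tangent hyperplanes come from the hyperplanes through $z$ which are tangent to $D_0$. These form a general hyperplane section of the dual variety of $D_0$, which is irreducible of positive dimension. Hence $\Delta$ is irreducible and is not a hyperplane.

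Some divisor of $\tilde\Sigma$ over $\Delta$ is fixed pointwise by $s_\alpha$. On this divisor $e_\alpha=-e_\alpha$, so $e_\alpha$ is constant. If $d(\alpha)=1$, Lemma \ref{curve} gives $\Delta\subset\Pi_p$ for some $p$, which is absurd.
\end{proof}

The group $\Gamma$ permutes the irreducible components of $\Phi$ transitively. Write $\Phi=\Phi_0^k$ and $W=W_1\oplus\dots\oplus W_k$, and let $s$ be the rank of $\Phi_0$. The argument has four steps.

\medskip\noindent
{\bfseries Step 1.\quad}
We prove that $d(\lambda)=1$ for the standard weights $\lambda$ of the components, if $\Phi_0$ is $A_s$, or $D_s$ with $s\ge5$.

Let $\Phi_0$ be $A_1$ or $D_s$. The standard weights are $\Gamma$-stable, and up to sign they form an orthogonal basis of $W$. Proposition \ref{cup} (4) for $F(x)=\sum(\lambda,x)^3\lambda$ gives
\[
\xi_\lambda^3=c\,\zeta\,\xi_\lambda
\]
for some $c$. The right hand side vanishes on $H^{3,0}(A)$. So $e_\lambda$ kills all holomorphic $3$-forms, and $d(\lambda)\le2$. Then $0=\xi_\lambda^6=c^2\zeta^2\xi_\lambda^2$. Summing over the orbit, we get $c^2\zeta^3=0$, so $c=0$. Thus $k_2(\lambda)=0$ and $d(\lambda)=1$. By Claim \ref{notcurve}, this excludes $A_1$.

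Let $\Phi_0=A_s$ with $s\ge2$. In each component, choose standard weights $\lambda_0,\dots,\lambda_s$. Their sum is zero and the roots are the $\lambda_i-\lambda_j$. The map $F(x)=\sum(\lambda_i,x)^3\lambda_i$, summed over all components, is $\Gamma$-equivariant. Writing $\xi_i=\xi_{\lambda_i}$, we obtain
\begin{equation}\label{typeA}
\xi_i^3-\xi_j^3=c\,\zeta\,(\xi_i-\xi_j).
\end{equation}
Evaluating on $H^{3,0}(A)$, we see that $\bigwedge^3de_{\lambda_i}=\bigwedge^3de_{\lambda_j}$. Let $d=d(\lambda_i)=d(\lambda_j)$. If $d\ge3$, the two differentials have the same kernel at a general point. If $d\ge4$, they differ by a cube root of unity, which contradicts Proposition \ref{cup} (3). Hence the pair $(de_{\lambda_i},de_{\lambda_j})$ has rank at most $4$, and every form of degree $10$ in $\xi_i,\xi_j$ vanishes. With $\alpha=\lambda_i-\lambda_j$, the relation \eqref{typeA} gives
\[
c^4\zeta^4\xi_\alpha^2=\xi_\alpha^2(\xi_i^2+\xi_i\xi_j+\xi_j^2)^4=0 .
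\]
Summing over $\Phi$ and using $N\ge5$, we get $c=0$. Now $\sum_i\xi_i^4=\xi_0^3\sum_i\xi_i=0$ in each component. Thus $k_2(\lambda_i)=0$ and $d(\lambda_i)=1$.

\medskip\noindent
{\bfseries Step 2.\quad}
We prove that $b\le10$ if $\Phi_0$ is one of $D_4,E_6,E_7,E_8$.

Let $\rho_j(x)$ be the square of the norm of the projection $x_j$ of $x$ to $W_j$. Proposition \ref{cup} (4) for $F(x)=\sum_j\rho_j(x)x_j$ gives a number $\kappa$ such that
\begin{equation}\label{block}
\rho_j(\xi)\,\xi_\mu=2\kappa\,\zeta\,\xi_\mu\qquad\text{for }\mu\in W_j .
\end{equation}
If $k=1$, then $\kappa=1$. Put $a_m=k_m(\alpha)$. For these four root systems, $\sum_{\alpha\in\Phi_0}(\alpha,x)^4$ is $(x,x)^2$ times $12$, $18$, $24$ and $36$ respectively. Since $\sum_j\rho_j(\xi)^2=4\kappa\zeta^2$, we obtain the following values.
\[
\begin{array}{c|cccc}
\Phi_0&D_4&E_6&E_7&E_8\\ \hline
a_0&24k&72k&126k&240k\\
a_1&12&24&36&60\\
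a_2&4\kappa&6\kappa&8\kappa&12\kappa
\end{array}
\]
By Claim \ref{notcurve}, $\kappa>0$.

Let $u_1=\alpha/\sqrt2,u_2,\dots,u_s$ be an orthonormal basis of $W_j\otimes\mathbb R$. For $\beta\in H^1(A,\QQ)$, put $\beta_i=\xi_{u_i}(\beta)$, and put
\[
Y(\beta,\beta')=\sum_{i=1}^s\beta_i\beta'_i-\kappa\,\tau(\beta\wedge\beta')\,h .
\]
The relation \eqref{block} says that
\[
Y(\beta,\beta')\beta''_1+Y(\beta',\beta'')\beta_1+Y(\beta'',\beta)\beta'_1=0 .
\]
Multiplying by $\beta_1\beta_1'$, we see that $Y(\beta,\beta')$ annihilates $\beta_1\beta'_1\beta''_1$. Therefore
\[
\bigl(\kappa\,\tau(\beta\wedge\beta')h\bigr)^s\beta_1\beta'_1\beta''_1
=\Bigl(\sum_i\beta_i\beta_i'\Bigr)^s\beta_1\beta'_1\beta''_1=0 ,
\]
because the $s$-th power on the right is divisible by $\beta_1$. As $\tau(\beta\wedge\beta')\neq0$ for general $\beta,\beta'$, we obtain $h^s\xi_\alpha^3=0$. Multiplying by $\xi_\alpha$ and summing over $\Phi$, we get $a_2h^{s+2}=0$. Thus $N\le s+1\le9$.

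\medskip\noindent
{\bfseries Step 3.\quad}
We exclude $D_4,E_6,E_7$ and $E_8$.

By Step 2 we may assume \eqref{U}. Then $a_3$ and $a_4$ are integers by Lemma \ref{numbers} (4). If $k\ge2$, the first inequality of Lemma \ref{numbers} (3) gives $\kappa\le9/10$ for $D_4$ and $\kappa\le4/5$ in the other cases. So $0<\kappa\le1$ for every $k$.

On the span of $\Phi_0$, put
\[
\rho=(x,x),\qquad P_m=\sum_{\alpha\in\Phi_0}(\alpha,x)^{2m},\qquad Q_m=\sum_\mu(\mu,x)^{2m}.
\]
Here $\mu$ runs over a Weyl orbit of minuscule weights, of size $27$ for $E_6$ and $56$ for $E_7$. We use the following identities.
\begin{align*}
D_4:\quad&2P_5-9\rho P_4+14\rho^2P_3=84\rho^5.\\
E_6:\quad&Q_1=6\rho,\quad Q_2=3\rho^2,\quad P_3+6Q_3=30\rho^3,\\
&18Q_5=420\rho^5-35\rho^2P_3+15\rho P_4-3P_5.\\
E_7:\quad&Q_1=12\rho,\quad Q_2=6\rho^2,\quad P_3+2Q_3=30\rho^3,\\
&10Q_4=315\rho^4-14\rho P_3+P_4.\\
E_8:\quad&P_3=30\rho^3,\quad 4P_5=15\rho P_4-315\rho^5.
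\end{align*}
All terms are invariant under $\mathrm{Aut}(\Phi_0)$. The invariants of the highest degree involved form spaces of dimension $3$, $4$, $3$ and $2$ respectively. Such an invariant is determined by its values at the vectors $x$ in the table below, so the identities can be checked from the table. Each triple gives the number of roots, or of minuscule weights, whose product with $x$ has absolute value $1$, $2$ and $3$. All other products are zero.
\[
\begin{array}{c|c|c|c}
&\rho&\text{roots}&\text{weights}\\ \hline
D_4&1&(12,0,0)&\\
&2&(16,2,0)&\\
&3&(12,6,0)&\\ \hline
E_7&2&(64,2,0)&(24,0,0)\\
&4&(64,20,0)&(32,4,0)\\
&6&(0,54,0)&(54,0,2)
\end{array}
\qquad
\begin{array}{c|c|c|c}
&\rho&\text{roots}&\text{weights}\\ \hline
E_6&2&(40,2,0)&(12,0,0)\\
&4&(32,16,0)&(16,2,0)\\
&6&(36,18,4)&(12,6,0)\\
&8&(22,20,10)&(15,6,1)\\ \hline
E_8&2&(112,2,0)&\\
&4&(128,28,0)&
\end{array}
\]

We evaluate each identity at $\xi$ in every component and take the sum. By \eqref{block}, the terms $\rho^m$, $\rho^iP_m$ and $\rho^iQ_m$ become
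\[
2^m\kappa^{m-1}\zeta^m,\qquad(2\kappa)^i\frac{(2m)!}{m!}\,a_m\,\zeta^{m+i},\qquad(2\kappa)^i\frac{(2m)!}{m!}\,c_m\,\zeta^{m+i}.
\]
Here the sequence $c_m$ is a positive multiple of the sequence $k_m(\mu)$ of a minuscule weight. So it satisfies Lemma \ref{numbers} (2) and (3). Since $\zeta^5\neq0$, we may compare coefficients.

We first show that $a_4=0$. By Lemma \ref{numbers} (3),
\[
a_4\le\frac{4a_3^2}{3a_2}\le\frac{25a_2^3}{12a_1^2}.
\]
The last term is at most $25/27$ for $D_4$, $25/32$ for $E_6$ and $200/243$ for $E_7$. For $E_8$ we have $a_3=2\kappa^2$, and the middle term is at most $4/9$. Thus the integer $a_4$ is zero, and so is $a_5$ by Lemma \ref{numbers} (2). Now each case is contradictory.

\begin{itemize}
\item For $D_4$, the identity gives $a_3=\frac25\kappa^2$, which is not an integer.
\item For $E_6$, the inequality $c_5\ge0$ gives $a_3\le\frac45\kappa^2$, so $a_3=0$. The other identities give $c_1=6$, $c_2=\kappa$ and $c_3=\frac13\kappa^2$. This violates $c_1c_3\le\frac54c_2^2$.
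\item For $E_7$, we have $c_1=12$, $c_2=2\kappa$ and $a_3+2c_3=2\kappa^2$. The inequalities $c_1c_3\le\frac54c_2^2$ and $c_4\ge0$ give $\frac76\kappa^2\le a_3\le\frac32\kappa^2$. As $\kappa=1$ or $0<\kappa\le\frac45$, this interval contains no integer.
\item For $E_8$, the last identity gives $a_5<0$.
\end{itemize}

\medskip\noindent
{\bfseries Step 4.\quad}
We prove that $k=1$ and determine the orbit.

By the preceding steps, there are conjugate standard weights $\lambda,\lambda'$ such that $d(\lambda)=1$ and $\lambda-\lambda'$ is a root. Let $C$ and $I$ be as in Lemma \ref{curve}. Each $\mu\in\Gamma\lambda$ gives a map $g_\mu:\tilde\Sigma\to C$. Write $\mu\sim\mu'$ if $(g_\mu,g_{\mu'})$ does not dominate $C\times C$. This is an equivalence relation. By Claim \ref{notcurve}, $\mu\not\sim\mu'$ whenever $\mu-\mu'$ is a root.

The $\Gamma$-orbits of pairs $(\mu,\mu')$ correspond to the components of $I\times_\Sigma I$ which dominate $\Sigma$. The fibre of $I\times_\Sigma I$ over a general point $(p,p')$ of $C\times C$ is the projective space $\Pi_p\cap\Pi_{p'}$. Hence only one component dominates $C\times C$, and all inequivalent pairs are conjugate to $(\lambda,\lambda')$. Thus $\mu\sim\mu'$ if and only if $\mu-\mu'$ is not a root.

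If $k\ge2$, a conjugate $\mu$ in another component gives $\lambda\sim\mu\sim\lambda'$, which is false. If $\Phi=A_r$ and $-\lambda\in\Gamma\lambda$, then $\lambda\sim-\lambda'\sim\lambda'$, which is false as well. This proves Proposition \ref{classical}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\lambda$ be a standard weight and $C$ the curve of Lemma \ref{curve}. In type $D_r$, the exchange of $\lambda$ and $-\lambda$ defines an involution $\iota$ of $G_\lambda=\tilde G/\Gamma_\lambda$ over $G^\circ$. It induces involutions of $\Sigma_\lambda$ and $C$, and changes the signs of $\psi_\lambda$ and $de_\lambda$.

By Lemma \ref{curve}, $H^1(C,\QQ)=(H^1(Z,\QQ)\otimes\QQ[\Gamma\lambda])^\Gamma$. In type $A_r$, the permutation representation $\QQ[\Gamma\lambda]$ is $\QQ\oplus W$. In type $D_r$, its odd part is $W$. Hence $H^1(C,\QQ)$, respectively its anti-invariant part, is $\IH^1(\Sigma,W)$. This space contains $H^1(A,\QQ)$. By \eqref{summand}, the complement is a Hodge substructure of $\IH^2(P,V)$, so it does not vary with $z$. Therefore the Jacobian of $C$, respectively the Prym variety of $(C,\iota)$, is isogenous to $X_z\times A_0$ for a fixed abelian variety $A_0$.

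We construct $S$. At a general point of $G_\lambda$ over a line $\ell=\PP(L)$, the tangent space is $L^\vee\otimes M$, where $M=\CC^{b+1}/L$. The lines through a point of $\ell$ give a subspace $l\otimes M$ with $l\in L^\vee$. By Proposition \ref{evaluation} (1), $\psi_\lambda$ vanishes on all these subspaces. Hence $\psi_\lambda\in\bigwedge^2L\otimes\mathrm{Sym}^2M^\vee$, and its kernel has the form $L^\vee\otimes M_0$. The same formula shows that $l\otimes M_0$ is the kernel of $de_\lambda$. So $M_0$ has codimension one in $M$, and it defines a hyperplane of $P$ which contains $\ell$. We obtain a rational map
\[
\gamma:G_\lambda\dashrightarrow P^\vee .
\]
On $\Sigma_\lambda$, the value of $\gamma$ is the hyperplane swept out by the lines in $\Pi_p$. Thus $\gamma$ is constant on the fibres of $g$, and $d\gamma$ kills $l\otimes M_0$. Moving $z$ on $\ell$, we see that $d\gamma$ kills $L^\vee\otimes M_0$. So the image of $\gamma$ has dimension at most two. The dimension is exactly two, because a general line lies in a hyperplane belonging to the image.

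Let $S$ be a smooth projective model of the Stein factorization of $\gamma$. We choose it so that $\gamma$ is a morphism on $S$ and, in type $D_r$, so that $\iota$ acts on $S$. The closed form $\psi_\lambda$ has kernel tangent to the fibres of $G_\lambda\dashrightarrow S$. Hence it is the pull back of a nonzero holomorphic $2$-form $\sigma_S$. The map
\[
G_\lambda\dashrightarrow\{(q,\ell)\in S\times G^\circ;\ \ell\subset\gamma(q)\}
\]
is generically finite and dominant. It is birational, since the forms $\psi_\mu$ with $\mu\in\Gamma\lambda$ are pairwise distinct by Propositions \ref{evaluation} (1) and \ref{cup} (3). Restricting to the lines through $z$, we see that $\Sigma_\lambda$ is birational to a $\PP^{N-1}$-bundle over $C_z$. The curve $C_z$ is smooth and connected by Bertini's theorem. Hence $C\cong C_z$, which proves (1) in type $A_r$ and (2) in type $D_r$.

Finally assume that $\Lambda_0$ is unimodular, so that $\theta$ is a principal polarization of $A$. Let $\alpha=\lambda-\lambda'$ be a root. It lies in $W_\ZZ$. By Step 4, $\tilde\Sigma/(\Gamma_\lambda\cap\Gamma_{\lambda'})$ is birational to a projective bundle over $C\times C$. So $e_\alpha$ descends to $C\times C$. Its restriction to $C\times\{p\}$ is a morphism $C\to A$ which induces $\xi_\lambda$ on $H^1$. By \eqref{degree}, this curve has class $k_1(\lambda)\tau$. By Lemma \ref{numbers} (1), $k_1(\lambda)$ is $1$ in type $A_r$ and $2$ in type $D_r$. Thus the induced homomorphism $\varphi:J(C)\to A$ satisfies $\varphi\varphi^\vee=k_1(\lambda)$.

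We now argue as Matsusaka and Welters \cite{welters} did. In type $A_r$, $A$ is a direct factor of the polarized Jacobian, so $A=J(C)$. In type $D_r$, $\varepsilon=1-\varphi^\vee\varphi$ is an involution of the polarized Jacobian, and its anti-invariant part is isogenous to $A$. By the Torelli theorem, $\varepsilon=\pm\chi_*$ for an automorphism $\chi$ of $C$. By Lemma \ref{curve}, $\chi=\iota$ if the sign is positive, and $\chi=1$ if it is negative. In either case $A_0=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{K3}]
Let $K$ be the zero divisor of $\sigma_S$, and let $l_z$ be an equation of $C_z$. For $v\in T_zP$, let $l_v$ be the derivative of $l_z$ in the direction $v$. Since $\psi_\lambda$ is the pull back of $\sigma_S$, Proposition \ref{evaluation} (1) gives
\[
\omega_v|_{C_z}=\pm\mathrm{Res}_{C_z}\Bigl(\frac{l_v}{l_z}\,\sigma_S\Bigr).
\]
As $T_zP=T_zB$, every form coming from $A$ vanishes on $K\cap C_z$. Because $A_0=0$, these are all the holomorphic $1$-forms of $C_z$ in case (1), and all the anti-invariant ones in case (2).

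They have no common zero. This is clear in case (1). In case (2), let $p$ be a common zero. The invariant forms vanish at the fixed points of $\iota$, so $\iota(p)\neq p$. The canonical system then fails to separate $p$ and $\iota(p)$. Hence $C_z$ has a hyperelliptic involution $\iota'$. The composite $\iota\iota'$ fixes the forms coming from $A$, so $\iota=\iota'$ by Lemma \ref{curve}. Then every form is anti-invariant and vanishes at $p$, which is impossible.

Therefore $K\cdot C_z=0$. Since $C_z$ is nef and big and $\sigma_S\ne0$, the minimal model of $S$ is a $K3$ surface or an abelian surface. The exceptional curves lie in $K$, so they are contracted by $\gamma$. We may thus replace $S$ by its minimal model.

Suppose that $S$ is abelian. In case (1), it is a quotient of $J(C_z)$. In case (2), the relation $\iota^*\sigma_S=-\sigma_S$ shows that the anti-invariant part of $S$ is an elliptic curve, which is a quotient of the Prym variety up to isogeny. Both contradict the simplicity of $X_z$. Hence $S$ is a $K3$ surface.
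\end{proof}

\end{document}
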